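# Noise-Free Information Design in Smooth Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when an information designer needs to randomize in a smooth, strongly monotone game. The answer depends on the dimension $d$ of the state and the largest dimension $k$ of an individual action, and not on the number of players. If $d>k$, then for a generic twice differentiable objective the optimal outcome is unique and is a deterministic function of the state, simultaneously for all priors with a density. If $d\le k$, randomization can be necessary for an open set of objectives. With linear best responses and private shocks, we identify the optimum for every state-independent objective that is strictly convex in each action: each player is told his own partial derivative of a single convex function of the state.

## 1 Introduction

A platform or regulator that informs many interacting agents can limit what they learn in two ways. It can report a statistic of its data, or it can add noise. A statistic can be audited, whereas a commitment to randomize is hard to verify. When is noise needed? When is the optimal policy unique? Which statistics should be reported?

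For games with a continuum of actions, the answers have come mostly from linear-quadratic models. Smolin and Yamashita (2026) solve the symmetric ones. With a common value, a deterministic policy and a noisy one can both be optimal. With one normally distributed shock per player, a linear statistic is uniquely optimal. We take up these questions in nonlinear, asymmetric games with arbitrary prior densities.

Our main result (Theorem 2) applies to every smooth, strongly monotone game in which the state has higher dimension than each player's action. For a generic objective and every prior with a density, the optimal outcome is unique and noise-free. With scalar actions, a two-dimensional state suffices, however many players there are.

The threshold is exact, and genericity cannot be dropped (Theorem 3). If the state has no more dimensions than some player's action, noise can be indispensable on an open set of objectives. In every dimension, it is indispensable for some smooth objectives.

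The proof compares two counts. Every optimum maximizes a dual payoff over a product of menus, one per player (Theorem 1). Each menu can be thinned to order $\eta^{-k}$ items at a loss of order $\eta^2$. A twice differentiable objective, however, can vary by $\eta^2$ independently on $\eta^{-d}$ cells of the state space. Randomization requires ties in a fixed share of these cells. When $d>k$, there are too few menus to arrange that many ties.

In Section 5, we turn to games with private shocks and dispense with genericity. With linear best responses and an objective that is strictly convex in each action, the unique optimum is a *gradient disclosure* (Theorem 4). This is the counterpart of linear disclosure for arbitrary densities and networks. Section 7 applies the results to investment, oligopoly, and network games.

**Related Literature.** We build on the dual approach of Smolin and Yamashita (2026). Their certificates are sufficient for optimality, and they show that certifiable optima cannot use full-support noise except in trivial problems. Noise-free information structures appear in Bergemann, Heumann, and Morris (2015). Miyashita and Ui (2025) solve asymmetric linear-quadratic-Gaussian problems and study when the optimum is noise-free and when actions jointly reveal the state. Zeng (2023) and Candogan and Strack (2023) give other conditions under which a designer with several receivers need not randomize, the latter for payoffs linear in a scalar state.

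With one receiver, Rayo and Segal (2010) conjectured that randomization is unnecessary in a continuous version of their two-dimensional model. Kramkov and Xu (2022) prove determinism and uniqueness in its bilinear case, and Dworczak and Kolotilin (2024) develop convex prices for multidimensional moment persuasion. Theorem 4 is a multiplayer relative of these results and of Brenier's (1991) theorem. One-receiver versions of Theorem 1 appear in Kolotilin, Corrao, and Wolitzky (2025) and Malamud and Schrimpf (2021). The former give a one-dimensional example in which the optimum randomizes. The latter assert that a deterministic optimum exists whenever the prior has a density; Theorem 3 shows that this assertion needs further conditions.

Generic uniqueness for a fixed prior follows from arguments in the style of Mañé (1996); see McCann and Rifford (2016) for optimal transport. Such arguments yield neither determinism nor one set of objectives that works for all priors. We instead combine three tools: Minty's (1962) parametrization, used in transport by McCann, Pass, and Warren (2012); the isolation lemma (Mulmuley, Vazirani, and Vazirani, 1987; Beier and Vöcking, 2006); and an entropy comparison like the one behind Vitushkin's theorem on superpositions (see Kolmogorov and Tikhomirov, 1959).

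## 2 Design Problem

**Payoffs.** There are $N$ players. Player $i$ chooses $a_i\in A_i=\mathbb R^{k_i}$. We write $A=\times_iA_i$, $n=\sum_ik_i$, and $k=\max_ik_i$. The state $\omega\in\Omega=\mathbb R^d$ is drawn from a prior $\mu_0$. Throughout, priors have finite second moments.

Player $i$'s payoff is $u_i(a,\omega)$, and the designer's is $v(a,\omega)$. Let $\dot u_i=\nabla_{a_i}u_i$ and $\dot u=(\dot u_1,\dots,\dot u_N)$. The letter $C$ denotes finite constants that may change between occurrences. We maintain two assumptions.

**Assumption 1** (Smooth Monotone Game). The map $\dot u$ is $C^2$, its first and second derivatives in $a$ are bounded, and $|\dot u(0,\omega)|\le C(1+|\omega|)$. For some $m>0$ and all $a,b,\omega$,
$$(\dot u(a,\omega)-\dot u(b,\omega))\cdot(a-b)\le-m|a-b|^2 .$$

**Assumption 2** (Smooth Objective). The function $v$ is $C^2$, its second derivatives in $a$ are bounded, and $|v(0,\omega)|+|\nabla_av(0,\omega)|^2\le C(1+|\omega|^2)$.

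Assumption 1 is a uniform version of Rosen's (1965) diagonal strict concavity. Both linear-quadratic classes of Smolin and Yamashita (2026) satisfy it.

**Information.** An information structure is a joint distribution of the state and signals $(s_1,\dots,s_N)$, with state marginal $\mu_0$. Player $i$ observes only $s_i$.

**Equilibrium.** Strategies are square-integrable. By strict concavity, best responses are pure, and a profile $b=(b_i(s_i))_i$ is an equilibrium if and only if $\mathbb E[\dot u_i(b,\omega)\mid s_i]=0$ for all $i$.

Call a square-integrable measure $\pi\in\Delta(A\times\Omega)$ with state marginal $\mu_0$ *obedient* if
$$\mathbb E_\pi[\dot u_i(a,\omega)\mid a_i]=0\qquad\text{for all } i. \tag{1}$$
Every equilibrium outcome is obedient, by iterated expectations. Every obedient measure is the outcome of recommending $s_i=a_i$ (Bergemann and Morris, 2016).

**Definition 1** (Optimal and Noise-Free Measures). An obedient measure is *optimal* if it maximizes $\mathbb E_\pi[v]$ among obedient measures. It is *noise-free* if $a=\alpha(\omega)$ almost surely for some measurable $\alpha$.

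**Lemma 1** (Existence). *Every information structure has a unique equilibrium, and an optimal measure exists. If every optimal measure is noise-free, then the optimal measure is unique.*

Proofs not given in the text are in the Appendix.

## 3 Solution Method

A *label* for player $i$ is a pair $z_i=(a_i,p_i)\in\mathbb R^{k_i}\times\mathbb R^{k_i}$, consisting of an action and a multiplier on its obedience constraint. For a profile $z=(a,p)$, define
$$w(z,\omega)=v(a,\omega)+p\cdot\dot u(a,\omega).$$
This is the dual payoff of Smolin and Yamashita (2026), with $p_i$ in place of their $-\lambda_i(a_i)$. Derivatives of $w$ in $a$ hold $p$ fixed. We write $\pi_i$ for the distribution of $a_i$.

To describe all optima, we need a necessary condition. It suffices to have one that concerns only the recommendations in use.

**Theorem 1** (On-Path Certification). *Let $\pi$ be optimal. There are functions $P_i\in L^2(\pi_i;\mathbb R^{k_i})$ with the following properties. Set $z_i=(a_i,P_i(a_i))$, let $\Gamma_i$ be the support of the distribution of $z_i$, and let $\Gamma=\times_i\Gamma_i$. Then, almost surely,*
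$$\mathbb E[\nabla_{a_i}w(z,\omega)\mid a_i]=0\qquad\text{for all }i, \tag{2}$$
$$w(z,\omega)=\max_{z'\in\Gamma}w(z',\omega). \tag{3}$$

Replace player $i$'s label in (3) by another one and take conditional expectations. For all $x$ in a Borel set of full $\pi_i$-measure, we have $(x,P_i(x))\in\Gamma_i$ and, for every $(y,q)\in\Gamma_i$,
$$(q-P_i(x))\cdot\mathbb E[\dot u_i(y,a_{-i},\omega)\mid a_i=x]+\mathbb E\big[w((y,a_{-i}),p,\omega)-w(a,p,\omega)\mid a_i=x\big]\le0. \tag{4}$$

This inequality confines the labels in use to a set of dimension at most $k_i$, although labels have $2k_i$ coordinates. Moreover, (1) and (2) imply that rounding labels has no first-order effect on the expected dual payoff. The next lemma combines these two facts.

**Lemma 2** (Small Menus). *Let $\pi$ be optimal and $\kappa>0$. There is a constant $C$ such that, for every $\eta\in(0,1)$, there are nonempty sets $Z_i\subseteq\Gamma_i$ and measurable labels $\hat z_i=\hat z_i(a_i)\in\Gamma_i$ satisfying:*

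1. *$Z_i$ has at most $C\eta^{-k}$ elements, each of norm at most $C$;*
2. *$|\hat z_i-z_i|\le\eta$ almost surely, and $\hat z\in\times_iZ_i$ with probability at least $1-\kappa$;*
3. *$\mathbb E[w(z,\omega)-w(\hat z,\omega)]\le C\eta^2$.*

## 4 Noise in Optimal Information Structures

Let $C_b^r$ be the Banach space of functions on $A\times\Omega$ whose derivatives of orders $0,\dots,r$ are bounded and continuous. We use two notions of genericity. A set is topologically generic if it is a dense countable intersection of open sets (a dense $G_\delta$). A Borel set is *prevalent* if some compactly supported probability measure gives full measure to each of its translates (Hunt, Sauer, and Yorke, 1992). Prevalent sets are dense.

**Theorem 2** (Optimality of Noise-Free Information). *Fix a game and an objective $v_0$ satisfying Assumptions 1 and 2. Suppose $d>k$, and let $r$ be an integer with $2\le r<2d/k$. There is a prevalent, dense $G_\delta$ set $\mathcal G\subseteq C_b^r$ with the following property. For every $g\in\mathcal G$ and every prior with a density, the problem with objective $v_0+g$ has a unique optimal measure, and this measure is noise-free.*

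The value $r=2$ is always allowed. The players' payoffs are not perturbed, and the density need not be continuous or positive.

The set $\mathcal G$ is defined without reference to a prior. For an integer $R\ge1$ and $\eta\in(0,1)$, an *$(R,\eta)$-menu* is a product $Z=\times_iZ_i$ of nonempty sets, each with at most $R\eta^{-k}$ labels, all of norm at most $R$. Its *tie set* $T_v(Z;R,\eta)$ consists of the states $\omega\in[-R,R]^d$ at which some $z=(a,p)$ and $z'=(a',p')$ in $Z$ satisfy
$$|a-a'|_\infty\ge\frac1R,\qquad \min\{w(z,\omega),w(z',\omega)\}\ge\max_Zw(\cdot,\omega)-R\eta^2 .$$
Let $\tau_v(R,\eta)$ be the supremum of the Lebesgue measure of this closed set over all $(R,\eta)$-menus.

**Definition 2** (Decisive Objective). An objective $v$ is *decisive* if $\liminf_{\eta\to0}\tau_v(R,\eta)=0$ for every $R$.

**Lemma 3** (Generic Decisiveness). *If $2\le r<2d/k$, then $\mathcal G=\{g\in C_b^r: v_0+g\text{ is decisive}\}$ is a prevalent $G_\delta$.*

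*Proof.* **Step 1: $\mathcal G$ is a $G_\delta$.** Let $U_{R,j}$ be the interior of the set of $g$ such that $\tau_{v_0+g}(R,\eta)<1/j$ for some $\eta<1/j$. Clearly $\bigcap_{R,j}U_{R,j}\subseteq\mathcal G$. The reverse inclusion holds because $\|v'-v\|_\infty\le\eta^2/2$ implies $\tau_{v'}(R,\eta)\le\tau_v(R+1,\eta)$.

**Step 2: A random perturbation.** Choose $\sigma$ and $\theta$ with
$$r<\sigma<2\theta<2d/k .$$
Fix a smooth $\phi:\mathbb R^d\to[0,1]$ that is positive exactly on $(0,1)^d$. For $\ell\ge1$, let $\mathcal Q_\ell$ be the dyadic cubes of side $2^{-\ell}$ in $[-\ell,\ell]^d$, and let $\phi_Q$ be $\phi$ translated and dilated to the cube $Q$. Draw independent vectors $\xi_Q$ uniformly from $[-1,1]^n$, and set
$$\zeta(a,\omega)=\sum_{\ell\ge1}2^{-\sigma\ell}\sum_{Q\in\mathcal Q_\ell}\phi_Q(\omega)\,\xi_Q\cdot\arctan(a),$$
where $\arctan$ acts coordinatewise. Level $\ell$ has $C_b^r$ norm at most $C2^{(r-\sigma)\ell}$. Thus $\zeta$ is a continuous function from a compact product of cubes into $C_b^r$, and its distribution has compact support.

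Fix $g\in C_b^r$ and $R$. Put $v=v_0+g+\zeta$ and $\eta=\eta_\ell=2^{-\theta\ell}$. It suffices to show that $\tau_v(R,\eta_\ell)\to0$ almost surely.

**Step 3: Counting menus.** Given an $(R,\eta)$-menu $Z$, round every coordinate toward zero to a multiple of $\eta^2$, obtaining a menu $\bar Z$. On bounded sets, $w$ is Lipschitz in $z$, uniformly over the realizations of $\zeta$. Hence there is a deterministic integer $R'\ge2R$ such that, for all large $\ell$ and all $Z$,
$$T_v(Z;R,\eta)\subseteq T_v(\bar Z;R',\eta).$$
The number of rounded menus is at most
$$(3R\eta^{-2})^{2nR\eta^{-k}}\le\exp\big(C\ell\,2^{\theta k\ell}\big). \tag{5}$$

**Step 4: One menu and one state.** We use the following isolation estimate. Consider finitely many affine functions of $t\in\mathbb R$ with slopes in $[-2,2]$, and let $M$ be their maximum. The set of $t$ at which two of them, with slopes at least $\delta$ apart, are both within $\epsilon$ of $M(t)$ has length at most $32\epsilon/\delta^2$.

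To see this, put $h=4\epsilon/\delta$. The function $M(t+h)+M(t-h)-2M(t)$ is nonnegative by convexity, and its integral is at most $4h^2$. On the set in question it is at least $h\delta-2\epsilon=2\epsilon$. The estimate follows.

Now fix a rounded menu $\bar Z$ and $\ell\ge R'$, and write $T=T_v(\bar Z;R',\eta)$. Condition on all levels of $\zeta$ other than $\ell$. For $\omega$ in the interior of $Q\in\mathcal Q_\ell$,
$$w(z,\omega)=c_z(\omega)+t\cdot\arctan(a),\qquad t=2^{-\sigma\ell}\phi_Q(\omega)\,\xi_Q,$$
where $c_z(\omega)$ is fixed by the conditioning. If $\omega\in T$, two profiles within $R'\eta^2$ of the maximum differ by at least $\delta=1/(R'(1+R^2))$ in some coordinate of $\arctan(a)$. Apply the isolation estimate to each coordinate of $t$, holding the others fixed. This gives
$$\Pr(\omega\in T)\le\min\Big\{1,\ \frac{C\,2^{(\sigma-2\theta)\ell}}{\phi_Q(\omega)}\Big\}.$$
The expected fraction of $Q$ covered by $T$ is therefore at most
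$$\beta_\ell=\int_{(0,1)^d}\min\big\{1,\ C2^{(\sigma-2\theta)\ell}/\phi(x)\big\}\,dx .$$
This bound does not depend on the menu or the conditioning. Since $\sigma<2\theta$, dominated convergence gives $\beta_\ell\to0$.

**Step 5: All menus.** Under the conditioning, the fraction of $Q$ covered by $T$ depends only on $\xi_Q$. These fractions are thus independent across the level-$\ell$ cubes in $[-R',R']^d$, of which there are at least $2^{d\ell}$. By Hoeffding's inequality,
$$\Pr\Big(\mathrm{Leb}(T)>(2R')^d(\beta_\ell+1/\ell)\Big)\le\exp\big(-2^{d\ell}/\ell^2\big).$$
Since $\theta k<d$, the product of this bound and (5) is summable in $\ell$. By the Borel–Cantelli lemma, almost surely $\tau_v(R,\eta_\ell)\le(2R')^d(\beta_\ell+1/\ell)$ for all large $\ell$. ∎

*Proof of Theorem 2.* Let $v$ be decisive and let $\mu_0$ have a density. By Lemmas 1 and 3, it suffices to show that every optimal $\pi$ is noise-free.

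Suppose some optimal $\pi$ is not. Draw $\omega$ from $\mu_0$, and draw $a$ and $a'$ independently from $\pi(\cdot\mid\omega)$. For some $\kappa\in(0,1)$,
$$\Pr(|a-a'|_\infty>\kappa)>6\kappa .$$
Take $C$ from Lemma 2. Choose an integer $R\ge\max\{C,2\}/\kappa$ with $\mu_0([-R,R]^d)\ge1-\kappa$. For each $\eta<\kappa/4$, the lemma supplies an $(R,\eta)$-menu $Z\subseteq\Gamma$ and roundings $\hat z,\hat z'$ of the two label profiles.

By (3), the losses from rounding are nonnegative. By Markov's inequality, each exceeds $R\eta^2$ with probability at most $\kappa$. Each rounded profile falls outside $Z$ with probability at most $\kappa$. Hence, with probability at least $\kappa$, all of the following hold:

- $\omega\in[-R,R]^d$;
- $\hat z$ and $\hat z'$ belong to $Z$, and their dual payoffs are within $R\eta^2$ of $\max_\Gamma w(\cdot,\omega)\ge\max_Zw(\cdot,\omega)$;
- $|\hat a-\hat a'|_\infty\ge\kappa-2\eta\ge1/R$.

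Thus $\mu_0(T_v(Z;R,\eta))\ge\kappa$ for every small $\eta$. By decisiveness, the Lebesgue measures of these sets tend to zero along a sequence. This contradicts the absolute continuity of $\mu_0$. ∎

The number of players enters (5) only through the constant $C$. This is why the relevant dimension is that of one action and not that of the action profile. The next result shows that the comparison of $d$ and $k$ is the right one.

**Theorem 3** (Necessity of Noise). *Fix $N$ and $k_1,\dots,k_N$.*

1. *If $d\le k$, there are a game satisfying Assumption 1, a prior with a bounded density, and a nonempty open set of objectives in $C_b^2$ for each of which the optimal measure is unique and is not noise-free.*
2. *For every $d$, there are such a game and prior, and a $C^\infty$ objective in $C_b^2$, for which the optimal measure is unique and is not noise-free.*

In both examples, each scarce state is pooled with specific abundant states. Obedience leaves room for only part of an abundant state's probability, so that state must be split between two recommendations. The open set in part 1 contains a smooth, compactly supported objective. Hence genericity fails in every $C_b^r$ with $r\ge2$.

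## 5 Games with Private Shocks

Theorem 2 does not say whether a particular objective belongs to the generic set, or which statistics are disclosed. We now address particular objectives in *games with private shocks*. In these games $d=n$, $\omega=(\omega_1,\dots,\omega_N)$ with $\omega_i\in\mathbb R^{k_i}$, and
$$\dot u_i(a,\omega)=\omega_i-F_i(a).$$
The shocks may be correlated. We take the objective to depend only on actions. By (1), a term proportional to $\omega_i\cdot a_i$ can be accommodated by replacing it with $F_i(a)\cdot a_i$.

**Definition 3** (Gradient Disclosure). Let $\gamma:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ be convex and differentiable $\mu_0$-almost everywhere. The *$\gamma$-gradient disclosure* sends player $i$ the signal $s_i=\nabla_{\omega_i}\gamma(\omega)$.

A quadratic form $\gamma$ gives a linear disclosure.

**Theorem 4** (Optimality of Gradient Disclosure). *Consider a game with private shocks, an objective $v(a)$, and a prior with a density.*

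1. *For every optimal measure, there is a convex $\gamma$ such that each player's recommendation reveals $\nabla_{\omega_i}\gamma(\omega)$ to him.*
2. *Suppose $F$ is affine and $v$ is strictly convex in each $a_i$ separately. Then the optimal measure is unique and is the equilibrium outcome of the $\gamma$-gradient disclosure. Moreover, the state and the action profile almost surely determine each other.*

*Proof.* Let $\pi$ be optimal, take $P_i$ and $\Gamma$ from Theorem 1, and define
$$\gamma(\omega)=\sup_{(a,p)\in\Gamma}\{p\cdot\omega+v(a)-p\cdot F(a)\}.$$
This function is convex. By (3), almost surely it is finite at $\omega$ and has $(P_i(a_i))_i$ as a subgradient there. The boundary of its domain is Lebesgue null, and it is differentiable almost everywhere in the interior. Therefore
$$P_i(a_i)=\nabla_{\omega_i}\gamma(\omega)\quad\text{almost surely}, \tag{6}$$
which proves part 1.

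Under the hypotheses of part 2, $w$ is strictly convex in $a_i$. Together with (2), this makes the second term of (4) strictly positive whenever $y\ne x$. The first term must then be negative, so $q\ne P_i(x)$. Hence $P_i$ is injective on a Borel set of full $\pi_i$-measure, and it has a Borel inverse there by the Lusin–Souslin theorem.

By (6), $a_i$ and $s_i=\nabla_{\omega_i}\gamma(\omega)$ determine each other. Condition (1) then says that $a$ is the equilibrium under gradient disclosure. Every optimal measure is thus noise-free, and Lemma 1 gives uniqueness.

It remains to show that $a$ determines $\omega$. Otherwise, for some $i$, some coordinate $Y$ of $\omega_i-\mathbb E[\omega_i\mid a]$ is not almost surely zero. Put
$$h=\tfrac12\big(\operatorname{sgn}Y-\mathbb E[\operatorname{sgn}Y\mid a]\big),\qquad D(a_i)=\mathbb E[h\,\omega_i\mid a_i].$$
Then $|h|\le1$ and $\mathbb E[h\mid a]=0$. The function $D$ is not almost surely zero, because one of its coordinates has mean $\mathbb E|Y|/2$.

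Draw $\iota\in\{-1,1\}$ with $\mathbb E[\iota\mid a,\omega]=h$, and show it to player $i$ along with $a_i$. This sign is uniform and independent of $a$, and
$$\mathbb E[\omega_i\mid a_i,\iota]=\mathbb E[\omega_i\mid a_i]+\iota D(a_i).$$
Let $H$ be the constant Jacobian of $F_i$ in $a_i$, which is invertible by Assumption 1. Let player $i$ choose $a_i+\iota H^{-1}D(a_i)$, and let the others keep their actions. Since $F$ is affine and $\iota$ is independent of $a$, all first-order conditions hold. Strict convexity of $v$ in $a_i$ makes this equilibrium strictly better for the designer, a contradiction. ∎

## 6 Extensions

**Public Signals.** The proofs of Theorems 1 and 2 never use the fact that $\dot u_i$ is a gradient. Under a public signal, the equilibrium condition is $\mathbb E[\dot u\mid s]=0$, which is that of a single player with an $n$-dimensional action. Theorem 2 therefore also holds for the optimal public signal, with $n$ in place of $k$.

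**Smoother Objectives.** The restriction on $r$ disappears when the state is rich enough. Finitely many parameters then suffice for genericity.

**Proposition 1** (Bilinear Perturbations). *Suppose $d\ge4n$. For Lebesgue-almost every $(y,Y)\in\mathbb R^n\times\mathbb R^{n\times d}$, the objective $v_0(a,\omega)+a\cdot(y+Y\omega)$ has a unique and noise-free optimal measure under every prior with a density.*

We do not know whether Theorem 2 holds for $r\ge2d/k$ when $k<d<4n$.

## 7 Applications

### 7.1 Informing Investors

In the fundraising game of Smolin and Yamashita (2026), investor $i$ earns a positive multiple of $(\omega_1-\sum_ja_j)a_i$, where $\omega_1$ is project quality. Their problem has many solutions. The designer may inform any one investor or, under a normal prior, send everyone noisy signals.

Suppose the designer also observes a second attribute $\omega_2$, such as an external benefit, which may enter her objective. Then $d=2$ and $k=1$. By Theorem 2, for any number of investors, a generic $C^2$ or $C^3$ perturbation of the objective leaves exactly one optimal outcome under every joint density. That outcome uses no noise.

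### 7.2 Informing Quantity Competition

Firm $i$ chooses a quantity $a_i$ and earns the margin $\omega_i-a_i-\rho\sum_{j\ne i}a_j$, where $\rho\in[0,1]$. Thus $F_i(a)=2a_i+\rho\sum_{j\neq i}a_j$, and Assumption 1 holds. By (1), the firm's expected profit is $\mathbb E[a_i^2]$. Consumer surplus is $\frac12(\sum_ia_i^2+\rho\sum_{i\ne j}a_ia_j)$.

Every weighted average of consumer and producer surplus is therefore strictly convex in each quantity. By Theorem 4, each has a unique optimal outcome, induced by a gradient disclosure. This holds for any number of firms and any density of the shocks.

### 7.3 Informing a Network

Let $u_i=a_i(\omega_i+\sum_{j\ne i}G_{ij}a_j)-a_i^2/2$, where $G_{ii}=0$ and $I-(G+G^{\top})/2$ is positive definite. Expected welfare is $\frac12\sum_i\mathbb E[a_i^2]$. By Theorem 4, the welfare-optimal outcome is unique and noise-free, and the actions jointly reveal the state. Miyashita and Ui (2025) find the last two properties for Gaussian private values. Here they hold for every density.

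## 8 Conclusion

In smooth monotone games, the need for noise is governed by a comparison of dimensions. When the state has more dimensions than any single action, a generic designer has exactly one optimal outcome and reaches it by reporting statistics of the state. Otherwise, randomization can be robustly necessary. In standard oligopoly and network models, the optimal statistics are the partial derivatives of one convex function. Open questions include the range $r\ge2d/k$ and games with multiple equilibria.

## A Appendix

### A.1 Formalism Omitted in Section 2

**Proof of Lemma 1.** The equilibrium claim is standard (see Ui, 2016), but we need the estimate behind it. Let $L$ be a Lipschitz constant of $\dot u$ in $a$, and set $t=m/L^2$. By Assumption 1, the map $a\mapsto a+t\dot u(a,\omega)$ is Lipschitz with constant $\varrho=(1-m^2/L^2)^{1/2}<1$.

Given an information structure, let $\Pi f=(\mathbb E[f_i\mid s_i])_i$. Equilibria are the fixed points of
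$$b\mapsto\Pi\big(b+t\dot u(b,\omega)\big), \tag{7}$$
which is a $\varrho$-contraction on $L^2$. So there is exactly one.

Next, we show that $|b|^2$ is uniformly integrable across all information structures, using a device of Meyers (1963). By Jensen's and Hölder's inequalities, $\Pi$ has norm at most $N^{1/2-1/q}$ on $L^q$ for $q\ge2$. Choose $q>2$ with $N^{1/2-1/q}\varrho<1$.

Let $f_K=\dot u(0,\omega)\mathbf 1_{|\omega|>K}$, and replace $\dot u$ by $\dot u-f_K$ in (7). The resulting map is a contraction on both $L^2$ and $L^q$. Its fixed point $b^K$ satisfies
$$\|b^K\|_q\le C(1+K),\qquad \|b-b^K\|_2\le\frac{t\|f_K\|_2}{1-\varrho}.$$
Neither bound depends on the information structure, and the second tends to zero as $K\to\infty$. Uniform integrability follows.

A maximizing sequence of obedient measures therefore has a weakly convergent subsequence along which integrals of continuous functions of quadratic growth converge. Apply this to $v$, and to $h(a_i)\cdot\dot u_i(a,\omega)$ for bounded continuous $h$. The limit is obedient and optimal.

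Finally, the average of two optimal measures is optimal. The average of two distinct noise-free measures is not noise-free, which proves the last claim. ∎

### A.2 Formalism Omitted in Section 3

**Proof of Theorem 1.** Let $\mathcal H=\bigoplus_iL^2(\pi_i;\mathbb R^{k_i})$, with norm $\|\cdot\|$. For $h\in\mathcal H$, write $h(a)=(h_i(a_i))_i$. By Assumption 1, the bilinear form $-\mathbb E[P(a)\cdot D_a\dot u(a,\omega)h(a)]$ is bounded and coercive on $\mathcal H$. The Lax–Milgram theorem gives $P\in\mathcal H$ with
$$\mathbb E\big[\nabla_av\cdot h(a)+P(a)\cdot D_a\dot u\,h(a)\big]=0\qquad\text{for all }h\in\mathcal H.$$
This is (2).

To prove (3), draw $a'$ from $\bigotimes_i\pi_i$, independently of $(a,\omega)$. Put $z'=(a',P(a'))$ and $E=\{w(z',\omega)>w(z,\omega)\}$. For $\epsilon\in(0,1/2)$, toss an independent coin that shows heads with probability $\epsilon$. Send the signals $s=a'$ if the coin shows heads and $E$ occurs, and send $s=a$ otherwise. For every $f$ integrable under both draws,
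$$\mathbb E f(s,\omega)=\mathbb Ef(a,\omega)+\epsilon\,\mathbb E\big[\mathbf 1_E\,(f(a',\omega)-f(a,\omega))\big]. \tag{8}$$

The distribution of $s_i$ lies between $(1-\epsilon)\pi_i$ and $(1+\epsilon)\pi_i$. So the equilibrium of this information structure has the form $b=s+h(s)$ for some $h\in\mathcal H$. Note that $\mathbb E|h(a)|^2=\mathbb E|h(a')|^2=\|h\|^2$.

We first bound $h$. Monotonicity and the equilibrium condition give
$$m(1-\epsilon)\|h\|^2\le\mathbb E\big[h(s)\cdot(\dot u(s,\omega)-\dot u(b,\omega))\big]=\mathbb E[h(s)\cdot\dot u(s,\omega)].$$
By (8), (1), and the Cauchy–Schwarz inequality, the right side is at most $C\epsilon\|h\|$. Thus $\|h\|=O(\epsilon)$.

We next expand the designer's payoff. Since $P_i(s_i)$ is known to player $i$,
$$\mathbb Ev(b,\omega)=\mathbb Ew(b,P(s),\omega)=\mathbb Ew(s,P(s),\omega)+\mathbb E\big[\nabla_aw(s,P(s),\omega)\cdot h(s)\big]+\mathcal R .$$
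By (8) and (1), the first term on the right equals
$$\mathbb E_\pi[v]+\epsilon\,\mathbb E\big[(w(z',\omega)-w(z,\omega))^+\big].$$
By (8) and (2), the second term is $O(\epsilon\|h\|)=O(\epsilon^2)$. Here we use that $|\nabla_aw|\le C(1+|a|+|p|+|\omega|)$, which is square-integrable under both draws. For every $K>0$, the remainder satisfies
$$|\mathcal R|\le C\,\mathbb E\big[|h(s)|^2+|P(s)|\min\{|h(s)|,|h(s)|^2\}\big]\le C(1+K)\epsilon^2+C\epsilon\,\big\|P(s)\mathbf 1_{|P(s)|>K}\big\|_2 .$$
The last norm tends to zero as $K\to\infty$, uniformly in $\epsilon$. Hence $\mathcal R=o(\epsilon)$.

Optimality of $\pi$ now forces $\Pr(E)=0$. By Fubini's theorem, for almost every $(a,\omega)$ we have $w(z',\omega)\le w(z,\omega)$ for almost every $z'$. By continuity, the inequality extends to the support of $z'$, which is $\Gamma$. Since $z\in\Gamma$ almost surely, (3) follows. ∎

**Proof of Lemma 2.** Fix $i$. Let $G_i$ be the set of $x$ at which (1), (2), and (4) hold, $(x,P_i(x))\in\Gamma_i$, $|x|\le K$, and $\mathbb E[|p|\mid a_i=x]\le K$. Choose $K$ so that $G_i$ is nonempty and $\pi_i(G_i)\ge1-\kappa/N$. On $G_i$ we have $|P_i|\le K$.

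Let $H(x)=-\mathbb E[D_{a_i}\dot u_i\mid a_i=x]$. These matrices are bounded and satisfy $|H(x)\xi|\ge m|\xi|$. For $x,y\in G_i$, write $\Delta x=y-x$ and $\Delta p=P_i(y)-P_i(x)$. By Taylor's theorem and (1), the first expectation in (4) is $-H(x)\Delta x+O(|\Delta x|^2)$. By (2), the second is $O(|\Delta x|^2)$. Thus
$$\Delta p\cdot H(x)\Delta x\ge-C_0|\Delta x|^2$$
for a constant $C_0$ that does not depend on $x$ or $y$.

Split $G_i$ into finitely many pieces, on each of which $H$ is within $m/2$ in operator norm of one of its values $H_0$. For $x,y$ in one piece and $\lambda>0$,
$$\begin{aligned}|\Delta p+\lambda H_0\Delta x|^2&\ge|\Delta p|^2+(\lambda^2m^2-2\lambda C_0)|\Delta x|^2-\lambda m|\Delta p||\Delta x|\\&\ge\tfrac12|\Delta p|^2+\big(\tfrac12\lambda^2m^2-2\lambda C_0\big)|\Delta x|^2 .\end{aligned}$$
Fix $\lambda$ so large that the last coefficient is at least $1/2$. On the graph of $P_i$ over the piece, the map $(x,p)\mapsto p+\lambda H_0x$ then shrinks distances by at most a factor of $\sqrt2$. Its range is a bounded subset of $\mathbb R^{k_i}$. Hence a maximal $\eta$-separated subset $Z_i$ of the graph over $G_i$ has at most $C\eta^{-k_i}$ elements. This proves part 1.

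For $a_i\in G_i$, let $\hat z_i$ be a nearest point of $Z_i$ to $z_i$, breaking ties by a fixed order. Otherwise let $\hat z_i=z_i$. This gives part 2. Finally,
$$w(\hat z,\omega)-w(z,\omega)=\sum_i\Big[\nabla_{a_i}w(z,\omega)\cdot(\hat a_i-a_i)+\dot u_i(a,\omega)\cdot(\hat p_i-p_i)\Big]+O\big((1+|p|)\eta^2\big).$$
The difference $\hat z_i-z_i$ is a bounded function of $a_i$. By (1) and (2), the sum has mean zero, which proves part 3. ∎

### A.3 Formalism Omitted in Section 4

**Proof of Theorem 3.** In both parts, only some coordinates of one player's action are active. Every other coordinate has marginal payoff equal to its own negative, so obedience forces it to be zero. We suppress those coordinates. The active ones have marginal payoff $e(\omega)-a$, where $e$ is smooth and compactly supported. Assumption 1 holds, and obedience means $a=\mathbb E[e(\omega)\mid a]$.

*Part 1: the example.* There are $d$ active coordinates $a^1,\dots,a^d$. Put $a^0=1-\sum_{j\ge1}a^j$, and let $S=\{a:a^0,\dots,a^d\ge0\}$. Take concentric closed balls $B_0\subset B_1\subset B_2$, with strictly increasing radii, in the interior of $S$. Let $\beta=\min_{B_2}a^0>0$.

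Let $\Omega_0$ be a translate of $B_0$, and let $\Omega_1,\dots,\Omega_d$ be translates of $B_2$, all pairwise disjoint. We identify a state in $\Omega_j$ with the corresponding point $x$ of the ball, and write $v^j(a,x)$ for the objective there. Up to normalization, the prior has density $1$ on $\Omega_0$, density $3/\beta$ on each other $\Omega_j$, and density $0$ elsewhere.

Set $e=0$ on $\Omega_0$, and let $e$ equal the unit vector $e_j$ on $\Omega_j$. Obedience then says that $a\in S$ and
$$\Pr(\Omega_j\mid a)=a^j,\qquad j=0,\dots,d. \tag{9}$$
Let $v_0$ be smooth and compactly supported, and such that for $a\in S$,
$$v_0^0(a,x)=-|a-x|^2,\qquad v_0^j(a,x)=-(1-a^j)|a-x|^2\quad(j\ge1).$$
Consider any $v$ within a small distance $\epsilon$ of $v_0$ in $C_b^2$.

*Part 1: an upper bound.* For $a\in S$ and $j\ge1$, define
$$c_j(a)=\max_{x\in B_2}\big[v^j(a,x)-v^j(e_j,x)\big],\qquad c(a)=\sum_{j\ge1}a^jc_j(a).$$
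Since $|a-e_j|\le2(1-a^j)$, we have, uniformly on $S$,
$$c_j(a)=(1-a^j)\big(-\operatorname{dist}(a,B_2)^2+O(\epsilon)\big).$$
For small $\epsilon$, it follows that $c(a)\le0$ whenever $a^0\le\beta/2$. On the face $a^0=0$, equality holds only at $e_1,\dots,e_d$. It also follows that, for $a^0>0$ and $x\in B_0$,
$$\Psi(a,x):=v^0(a,x)+\frac{c(a)}{a^0}\le-|a-x|^2+O(\epsilon). \tag{10}$$

For $a\in B_1$, the maximand defining $c_j$ is strongly concave in $x$ and has an interior maximizer $x_j(a)$. By the implicit function theorem, $x_j$ tends to the identity in $C^1(B_1)$ as $\epsilon\to0$. The envelope formula $\nabla c_j(a)=\nabla_av^j(a,x_j(a))$ then shows that $c_j$ tends to zero in $C^2(B_1)$.

Thus $\Psi$ is $C^2$-close to $-|a-x|^2$ on $B_1\times B_0$. Together with (10), this shows that $\Psi(\cdot,x)$ has a unique maximizer $\alpha(x)$ over $\{a\in S:a^0>0\}$. This maximizer is interior to $B_1$, and $\alpha$ tends to the identity in $C^1(B_0)$.

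Let $V_0=\sum_{j\ge1}\mathbb E[\mathbf 1_{\Omega_j}v^j(e_j,x)]$, which does not depend on the information structure. By (9), every obedient measure satisfies
$$\begin{aligned}\mathbb E[v]&\le V_0+\mathbb E[\mathbf 1_{\Omega_0}v^0(a,x)]+\mathbb E[c(a)]\\&\le V_0+\mathbb E[\mathbf 1_{\Omega_0}\Psi(a,x)]\\&\le V_0+\mathbb E[\mathbf 1_{\Omega_0}\Psi(\alpha(x),x)].\end{aligned}$$
Equality holds throughout if and only if, almost surely:

- the state $x$ in $\Omega_0$ receives the recommendation $\alpha(x)$;
- a state $x$ in $\Omega_j$, $j\ge1$, receives either $e_j$ or a recommendation $a\in\alpha(B_0)$ with $x_j(a)=x$.

*Part 1: attainment.* These conditions and (9) determine at most one measure. In it, the states of $\Omega_j$ that do not receive $e_j$ are distributed as the image of $(\alpha^j/\alpha^0)\,\mu_0|_{\Omega_0}$ under $x_j\circ\alpha$.

For small $\epsilon$, the map $x_j\circ\alpha$ is injective on $B_0$, with Jacobian determinant at least $1/2$. The image measure therefore has density at most $2/\beta$, which is below the prior density $3/\beta$. So the construction is feasible. It is obedient and attains the bound, and hence it is the unique optimum. On a set of positive measure in $\Omega_j$, the probability of receiving $e_j$ is strictly between zero and one.

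*Part 2.* Use one active coordinate. Let $K\subset\mathbb R^d$ be a Cantor set of positive Lebesgue measure. Since all Cantor sets are homeomorphic, there is a continuous injection $\alpha:K\to[1/3,2/3]$. Let $\Omega_0$ and $\Omega_1$ be disjoint translates of $K$, with prior densities proportional to $1$ and $3$. Let $e=j$ on $\Omega_j$, and write $x(\omega)$ for the point of $K$ corresponding to $\omega$.

Choose a smooth $v\le0$ in $C_b^2$ that vanishes exactly on the compact set
$$\{(\alpha(x(\omega)),\omega):\omega\in\Omega_0\cup\Omega_1\}\cup(\{1\}\times\Omega_1).$$
A measure earns zero exactly when it sends $x\in\Omega_0$ to $\alpha(x)$ and splits $x\in\Omega_1$ between $\alpha(x)$ and $1$. Since $\alpha$ is injective, such a measure is obedient exactly when, for almost every $x\in\Omega_1$, the probability of $\alpha(x)$ is
$$\frac{\alpha(x)}{3(1-\alpha(x))}\in\Big[\frac16,\frac23\Big].$$
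This defines the unique optimum, and it is not noise-free. ∎

### A.4 Formalism Omitted in Section 6

**Proof of Proposition 1.** Consider the tuples $(y,Y,\omega,z,z')$ with $a\ne a'$ that satisfy
$$w(z,\omega)=w(z',\omega),\qquad\nabla_\omega w(z,\omega)=\nabla_\omega w(z',\omega). \tag{11}$$
These $d+1$ equations are $C^1$. Their derivative in $(y,Y)$ is onto because $a\ne a'$. The solutions therefore form a $C^1$ manifold of dimension $n+nd+4n-1$.

Since $4n-1<d$, the projection of this manifold on $(y,Y,\omega)$ is Lebesgue null. By Fubini's theorem, for almost every $(y,Y)$, the states at which (11) has a solution with $a\ne a'$ form a null set.

Fix such a pair $(y,Y)$, a prior with a density, and an optimal measure. For large integers $R$, the function
$$\gamma_R(\omega)=\max\{w(z,\omega):z\in\Gamma,\ |z|\le R\}$$
is locally Lipschitz. By Rademacher's theorem, all these functions are differentiable at almost every state. At such a state, any two maximizers in (3) touch some $\gamma_R$ from below, and so satisfy (11). Hence, at almost every state, all maximizers have the same action profile. The measure is noise-free, and Lemma 1 gives uniqueness. ∎
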